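\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Val}{Val}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cO}{\mathcal{O}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{mainI}{Main Theorem (I)}
\newtheorem*{mainII}{Main Theorem (II)}
\newtheorem*{mainIII}{Main Theorem (III)}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Complete intersections containing a linear subspace]{On K-stability of Fano complete intersections containing a linear subspace}
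\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine when a general Fano complete intersection with prescribed multiplicities along a linear subspace is K-semistable and, if no equation is a quadric, when it is K-stable.
\end{abstract}

\maketitle

\section{Introduction}
\subsection{Complete intersections with multiplicities along a linear subspace}

Let $X\subset\PP^{N-1}$ be a complex complete intersection of hypersurfaces of degrees $d_1,\dots,d_k\geq2$, with $k\geq 1$. Its dimension is $n=N-1-k$, and we assume that its index $r=N-\sum d_j$ is positive. Campo, DeVleming and Duarte Guerreiro proved that a general such $X$ is K-stable unless it is a quadric \cite{CDD26}. Every multidegree therefore gives a component of the K-moduli space. Which singular complete intersections appear on this component is largely unknown, and already for hypersurfaces its description is one of the open problems listed in \cite{XZ26}.

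The answer is known for intersections of two quadrics \cite{SS17} and for cubics of dimension at most $4$ \cite{OSS16,LX19,Liu22}. By \cite{SS17}, the volume gap announced in \cite{OAI26} extends it to all cubics. For higher degrees there are results on mildly singular complete intersections of index one \cite{LZ21,dF21} and on special equations \cite{Kim26}.

We settle the question of K-semistability, in every dimension and index, for the general complete intersection that contains a linear subspace with given multiplicities. These families include complete intersections with a node or a multiple point, cones, and many non-$\Q$-factorial varieties; see \cite{Oka17} for their birational geometry in the case of hypersurfaces of index one.

Write $N=a+b$ with $a,b\geq1$, take coordinates $x_1,\dots,x_a,y_1,\dots,y_b$, and let $\Pi=\{y_1=\dots=y_b=0\}$. Fix integers $0\leq m_j\leq d_j$ with $\sum m_j<b$, and set
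\[
V_j=H^0\big(\PP^{N-1},\mathcal I_\Pi^{m_j}(d_j)\big),\qquad V=\bigoplus_{j=1}^kV_j,\qquad
\delta_\Pi=\frac{n+1}{r}\cdot\frac{b-\sum m_j}{b-\sum m_j/d_j}.
\]
A \emph{member} of $V$ is a scheme $\{f_1=\dots=f_k=0\}$ with $f_j\in V_j$. The assumption $\sum m_j<b$ says that the blowup of $\Pi$ has positive log discrepancy.

\begin{theorem}\label{thm:main}
A general member $X$ of $V$ is a Fano variety with klt singularities, and its stability threshold satisfies
\[
\min\{1,\delta(X)\}=\min\{1,\delta_\Pi\}.
\]
In particular, $X$ is K-semistable if and only if $\delta_\Pi\geq1$. If all $d_j\geq3$, then $X$ is K-stable if and only if $\delta_\Pi>1$.
\end{theorem}

For one equation, $\delta_\Pi-1$ has the sign of $b/N-m/d$, so we obtain:

\begin{corollary}
A general hypersurface of degree $3\leq d<N$ in $\PP^{N-1}$ with multiplicity $m<b$ along a linear subspace of codimension $b$ is K-stable if $m/d<b/N$, K-semistable but not K-stable if $m/d=b/N$, and K-unstable if $m/d>b/N$.
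\end{corollary}

\begin{remark}
A general quartic threefold with a plane, a double line or a triple point is K-stable. A general cubic threefold with a double line has $\delta=\frac67$. If all $m_j=1$, all $d_j\geq3$ and $\dim\Pi\leq n/2$, then $X$ is smooth and $\delta_\Pi>1$, so $X$ is a K\"ahler--Einstein manifold.
\end{remark}

When some equation is a quadric, $\delta_\Pi>1$ does not always imply K-stability (see Remark~\ref{rem:22}), and we do not classify the exceptions. For nodes we have a complete answer.

\begin{theorem}\label{thm:node}
A general one-nodal Fano complete intersection of multidegree other than $(2)$ and $(2,2)$ is K-stable. These varieties form a boundary divisor of the corresponding component of the K-moduli space.
\end{theorem}

We prove Theorem~\ref{thm:main} by constructing a member of $V$ with a large torus action and passing to the quotient pair, as in \cite{Sus13}. Its equations are sums of squarefree monomials in disjoint sets of variables, plus a general remainder. Hypersurfaces of this shape without remainder are K-polystable by \cite{Kim26}. We build the quotient pair one variable at a time. As in \cite{CDD26}, each step combines a degeneration to a cone with interpolation; here the interpolation is between two different cones.

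\section{Preliminary results on K-stability of graded pairs}

For a prime divisor $\Xi$ over a log Fano pair, write $\beta(\Xi)=A(\Xi)-S(\Xi)$, where $A$ is the log discrepancy and $S$ is the expected vanishing order of the anti-log-canonical class. The stability threshold is $\delta=\inf A(\Xi)/S(\Xi)$. We use the following results; \cite{Xu25} is a general reference.

\begin{theorem}[\cite{Fuj19,Li17,BX19,LXZ22}]\label{thm:val}
A log Fano pair is K-semistable if and only if $\beta(\Xi)\geq0$ for all $\Xi$. It is K-stable if and only if $\beta(\Xi)>0$ for all $\Xi$, if and only if $\delta>1$. If it is K-polystable, then every $\Xi$ with $\beta(\Xi)=0$ is induced by a one-parameter subgroup of automorphisms.
\end{theorem}

\begin{theorem}[\cite{LWX21,Zhu21}]\label{thm:equiv}
Let a torus $T$ act on a log Fano pair. If $\beta(\Xi)\geq0$ for all $T$-invariant $\Xi$, the pair is K-semistable. If moreover equality holds only for those $\Xi$ induced by one-parameter subgroups of $T$, it is K-polystable.
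\end{theorem}

\begin{theorem}[\cite{BL22,BLX22,LXZ22}]\label{thm:open}
K-semistability and K-stability are Zariski open in $\Q$-Gorenstein families of log Fano pairs.
\end{theorem}

It is convenient to compute on affine cones. A \emph{graded pair} $(R,\Delta)$ consists of a finitely generated normal Gorenstein graded domain $R=\bigoplus_{q\geq0}R_q$ with $R_0=\C$ and $R_1\neq0$, and a divisor $\Delta=\sum c_i\dv(h_i)$, where $c_i\in\Q_{\geq0}$ and the $h_i$ are nonzero and homogeneous. Let $\Omega_R$ be a homogeneous generator of the canonical module. The \emph{level} of the pair is
\[
\lambda=\frac{\deg\Omega_R-\sum c_i\deg h_i}{\dim R},
\]
and we always require $\lambda>0$. For a polynomial ring, $\deg\Omega_R$ is the sum of the degrees of the variables. For the coordinate ring of a complete intersection, it is the index.

Let $\Val(R)$ be the set of $\Gm$-invariant valuations of the fraction field of $R$ that are trivial or rational multiples of divisorial valuations. For $v\in\Val(R)$, let $A(v)$ be its log discrepancy with respect to $\Omega_R$. Let $S(v)$ be the limit, as $q\to\infty$, of the mean value of $v/q$ on a basis of $R_q$ adapted to the filtration by $v$. We set
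\[
\mu(v)=\dim R\cdot S(v),\qquad \beta_\Delta(v)=A(v)-v(\Delta)-\lambda\mu(v).
\]
With $\psi_v(h)=v(h)-S(v)\deg h$, this reads
\begin{equation}\label{eq:linear}
\beta_\Delta(v)=A(v)-\deg\Omega_R\cdot S(v)-\sum c_i\psi_v(h_i),
\end{equation}
so $\beta_\Delta(v)$ is an affine function of $\Delta$.

A \emph{twist} of $v$ is obtained by adding a rational multiple of the degree to its values on homogeneous elements. Twisting changes neither $\beta_\Delta(v)$ nor $\psi_v$. We call $(R,\Delta)$ \emph{semistable} if $\beta_\Delta\geq0$ on $\Val(R)$, and \emph{stable} if in addition $\beta_\Delta$ vanishes only on twists of the trivial valuation.

Let $(\Proj R,\overline\Delta)$ be the crepant quotient of $(\Spec R\setminus\{0\},\Delta)$ by $\Gm$. Up to twist and scaling, an element of $\Val(R)$ is trivial or is the lift of a divisor $\Xi$ over $\Proj R$. In the latter case $\beta_\Delta(v)=\beta(\Xi)$. Thus $(R,\Delta)$ is semistable (resp.~stable) exactly when $(\Proj R,\overline\Delta)$ is a K-semistable (resp.~K-stable) log Fano pair, and then $(\Spec R,\Delta)$ is klt. If $\dim R=1$, the pair is stable.

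For the lift $v$ of a divisor, $v\geq0$ on $R$, and $\tau(v)=\sup v(h)/\deg h$ satisfies
\begin{equation}\label{eq:ST}
S(v)<\tau(v)\leq\dim R\cdot S(v);
\end{equation}
see \cite{BJ20}.

\begin{lemma}\label{lem:perturb}
Let $(R,\Delta)$ be stable and let $h\neq0$ be homogeneous. Then $(R,\Delta+\varepsilon\dv h)$ is semistable for every rational $\varepsilon$ close enough to $0$ for which the coefficients remain nonnegative.
\end{lemma}

\begin{proof}
For the lift $v$ of a divisor, $\beta_\Delta(v)\geq(\delta-1)\lambda\mu(v)$ with $\delta>1$ by Theorem~\ref{thm:val}, and $|\psi_v(h)|\leq\mu(v)\deg h$ by \eqref{eq:ST}. Now use \eqref{eq:linear}.
\end{proof}

\begin{remark}\label{rem:additive}
If a homogeneous basis of $R$ adapted to $v$ has degrees $q_i$ and values $v_i$, then
\[
\mu(v)=\lim_{t\to0^+}t\cdot\frac{\sum v_ie^{-tq_i}}{\sum e^{-tq_i}},
\]
because $\dim R_q$ is asymptotic to a constant times $q^{\dim R-1}$. The right-hand side makes sense for filtered graded vector spaces and is additive under tensor products. For $\C[u]$, with $u$ of degree $d$ and value $s$, it equals $s/d$.
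\end{remark}

\section{Adding a variable}

In this section $0<\lambda<1$, and $u$ is a new variable of degree $d\geq2$. We put
\[
\kappa=1-\frac{\lambda}{d},\qquad \gamma=\kappa-(1-\lambda)=\lambda\Big(1-\frac1d\Big).
\]
The first lemma is the cone construction of \cite{LL19} and \cite[Proposition 2.11]{LZ22}.

\begin{lemma}\label{lem:cone}
If $(R,\Delta)$ is semistable of level $\lambda$, then so is $(R[u],\Delta+\kappa\dv u)$.
\end{lemma}

\begin{proof}
The new pair is klt, and it has level $\lambda$ because $d-\kappa d=\lambda$. By Theorem~\ref{thm:equiv} we need only test valuations invariant under rescaling $u$. They are of the form $v(\sum h_iu^i)=\min\{w(h_i)+is\}$ with $w\in\Val(R)$ and $s\in\Q$. We have $A(v)=A(w)+s$, and $\mu(v)=\mu(w)+s/d$ by Remark~\ref{rem:additive}. Hence
\[
\beta_{\Delta+\kappa\dv u}(v)=\beta_\Delta(w)+s(1-\kappa-\lambda/d)=\beta_\Delta(w)\geq0.\qedhere
\]
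\end{proof}

\begin{lemma}\label{lem:add}
Let $(R,\Delta+c\dv g)$ be semistable of level $\lambda$, where $\deg g=d$ and $0<c<\gamma$. Then
\[
\big(R[u],\ \Delta+(c+1-\lambda)\dv(u+g)+\gamma\dv u\big)
\]
is semistable of level $\lambda$. It is stable if the original pair is stable.
\end{lemma}

\begin{proof}
Consider the boundaries
\[
\Delta_1=\Delta+c\dv(u+g)+\kappa\dv u,\qquad
\Delta_2=\Delta+\kappa\dv(u+g)+c\dv u.
\]
The pair $(R[u],\Delta+c\dv(tu+g)+\kappa\dv u)$ is semistable for $t=0$ by Lemma~\ref{lem:cone}, and it is isomorphic to $(R[u],\Delta_1)$ for $t\neq0$. So $(R[u],\Delta_1)$ is semistable of level $\lambda$ by Theorem~\ref{thm:open}. The automorphism $u\mapsto-u-g$ exchanges $\Delta_1$ and $\Delta_2$, so the same holds for $\Delta_2$. Since $c<c+1-\lambda<\kappa$ and $(c+1-\lambda)+\gamma=c+\kappa$, the boundary in the statement lies in the open segment from $\Delta_1$ to $\Delta_2$. It is semistable by \eqref{eq:linear}.

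Suppose now that the original pair is stable and that the $\beta$-invariant of the new pair vanishes at $v$. Then $\beta_{\Delta_1}(v)=\beta_{\Delta_2}(v)=0$, and so $\psi_v(u)=\psi_v(u+g)$.

Let $h\in R[u]$ be homogeneous and not divisible by $u$. For small rational $\varepsilon>0$, the pair $(R,\Delta+c\dv g+\varepsilon\dv h|_{u=0})$ is semistable by Lemma~\ref{lem:perturb}, and its level is $\lambda-\varepsilon\deg h/\dim R$. The degeneration used above, with $u$ replaced by $tu$ in $h$ as well, shows that
\[
\Delta_1+\varepsilon\dv h+\frac{\varepsilon\deg h}{d\dim R}\dv u
\]
is a semistable boundary on $R[u]$. By \eqref{eq:linear},
\[
\varepsilon\Big(\psi_v(h)+\frac{\deg h}{d\dim R}\,\psi_v(u)\Big)\leq0.
\]
For $h=u+g$ we may also take $\varepsilon<0$, because $c>0$. This gives $\psi_v(u)=0$. It follows that $\psi_v(h)\leq0$ for every nonzero homogeneous $h\in R[u]$. By the strict inequality in \eqref{eq:ST}, $v$ is a twist of the trivial valuation.
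\end{proof}

\section{The stability threshold}

We return to the notation of the introduction and put
\[
\lambda=\frac{r}{n+1}\min\{1,\delta_\Pi\},\qquad
t_j=\frac{1-\lambda/d_j}{1-\lambda},\qquad e_j=d_j-m_j,\qquad \theta=r-\lambda(n+1).
\]
Then $0<\lambda<1$, $t_j>1$ and $\theta\geq0$. From the identities
\[
(1-\lambda)\Big(N-\sum t_jd_j\Big)=\theta,\qquad
(1-\lambda)\Big(b-\sum t_jm_j\Big)=b-\sum m_j-\lambda\Big(b-\sum\frac{m_j}{d_j}\Big)
\]
we obtain
\begin{equation}\label{eq:count}
N=\sum t_jd_j+\frac{\theta}{1-\lambda},\qquad b\geq\sum t_jm_j.
\end{equation}
The inequality is strict exactly when $\delta_\Pi>1$, and in that case $\theta=0$. If $\delta_\Pi\leq1$, then
\begin{equation}\label{eq:tight}
b=\sum t_jm_j\quad\text{and}\quad a\geq\sum t_je_j.
\end{equation}

\begin{remark}\label{rem:point}
If $\Pi$ is a point and some $m_j<d_j$, then $a=1<\sum t_je_j$. So $\delta_\Pi>1$ by \eqref{eq:tight}.
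\end{remark}

\subsection{Construction of a member with a torus action}

Write $t_j=\ell_j+s_j$, where $\ell_j\geq1$ is an integer and $0<s_j\leq1$. Choose an integer $d_0\geq1$ and $0\leq s_0<1$ with $s_0d_0=\theta/(1-\lambda)$, and put $m_0=0$. By \eqref{eq:count},
\[
N':=N-\sum_{j=1}^k\ell_jd_j=\sum_{j=0}^ks_jd_j>0.
\]

For each $j\geq1$ choose $\ell_j$ sets of $d_j$ coordinates, each containing at most $e_j$ of the $x$-coordinates. We take all these sets to be disjoint and call them \emph{blocks}. We put as many $x$-coordinates into blocks as possible, namely $\min\{a,\sum\ell_je_j\}$. The remaining $N'$ coordinates are the \emph{free} coordinates $z$. Suppose that $a'$ of them are $x$-coordinates and $b'$ are $y$-coordinates.

If $a'=0$, then $b'=N'$. If $a'>0$, each block of the $j$-th equation contains exactly $m_j$ of the $y$-coordinates, so $b'=b-\sum\ell_jm_j$. In both cases
\begin{equation}\label{eq:free}
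b'\geq\sum s_jm_j,
\end{equation}
and the inequality is strict when $\delta_\Pi>1$ and $a'>0$.

For $0\leq j\leq k$, let $g_j\in\C[z]$ be a general form of degree $d_j$ that has order at least $m_j$ in the free $y$-coordinates. It is nonzero by \eqref{eq:free}. Let $u_{j1},\dots,u_{j\ell_j}$ be the products of the coordinates in the blocks of the $j$-th equation. Define
\[
X_0=\{u_{j1}+\dots+u_{j\ell_j}+g_j=0\ \text{ for } 1\leq j\leq k\},\qquad
\Gamma=\frac{\theta}{d_0}\dv g_0.
\]
Then $X_0$ is a member of $V$. Both $X_0$ and $\Gamma$ are invariant under the torus $T$ of diagonal matrices that fix every free coordinate and every $u_{ji}$.

Let $\widetilde R$ be the coordinate ring of $X_0$, and let
\[
R=\C[z,\ u_{ji}\mid 1\leq j\leq k,\ 1\leq i<\ell_j],\qquad \deg u_{ji}=d_j.
\]
We regard $u_{j\ell_j}=-g_j-\sum_{i<\ell_j}u_{ji}$ as a nonzero element of the polynomial ring $R$.

\begin{claim}\label{cl:normal}
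The ring $\widetilde R$ is a free $R$-module. A basis is given by the monomials in the block coordinates that are divisible by no $u_{ji}$, and these have distinct $T$-weights. The scheme $X_0$ is a normal integral complete intersection of dimension $n$.
\end{claim}

\begin{proof}
The ring $\C[\zeta_1,\dots,\zeta_d]$ is free over $\C[\zeta_1\cdots\zeta_d]$ on the monomials not divisible by $\zeta_1\cdots\zeta_d$. The assertions about the basis follow by base change. So $\Spec\widetilde R\to\Spec R$ is flat. Its generic fibre is a torus, hence $\widetilde R$ is a domain of dimension $N-k$. Every fibre is a product of hypersurfaces $\{\zeta_1\cdots\zeta_d=\mathrm{const}\}$ and is therefore reduced. Thus the morphism is smooth outside a set of codimension at least $2$, and the complete intersection ring $\widetilde R$ is normal.
\end{proof}

\begin{claim}\label{cl:base}
The pair $\big(\C[z],(1-\lambda)\sum_{j=0}^ks_j\dv g_j\big)$ is semistable of level $\lambda$. It is stable if $\delta_\Pi>1$ and $d_1,\dots,d_k\geq3$.
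\end{claim}

\begin{proof}
The level is $\lambda$ because $\sum s_jd_j=N'$. We may assume that $N'\geq2$. Put $P=\PP^{N'-1}$, $B_j=\dv g_j$ and $B=\sum s_jB_j$, so that $K_P+B\sim_\Q0$.

If $a'=0$ or $b'=0$, the $B_j$ are general hypersurfaces, and we put $\Pi'=\emptyset$. Otherwise let $\Pi'\subset P$ be the zero locus of the free $y$-coordinates, and let $F$ be its inverse image in the blowup of $P$ along $\Pi'$. The pullback of $B_j$ is $m_jF$ plus a general member of a base point free system. These members and $F$ have simple normal crossings, and $A_{P,B}(F)=b'-\sum s_jm_j\geq0$. In every case $(P,B)$ is log canonical. Since $P$ is K-polystable, every divisor $\Xi$ over $P$ satisfies
\[
\beta_{P,(1-\lambda)B}(\Xi)=\lambda\beta_P(\Xi)+(1-\lambda)A_{P,B}(\Xi)\geq0.
\]

Now let $\delta_\Pi>1$ and $d_1,\dots,d_k\geq3$, and suppose that equality holds. The centre of $\Xi$ is then a log canonical centre of $(P,B)$. By Theorem~\ref{thm:val} it is also a linear subspace.

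If $\Pi'\neq\emptyset$, then $A_{P,B}(F)>0$. So no log canonical centre lies in $\Pi'$, and each of them is a component of some $B_J=\bigcap_{j\in J}B_j$, where $J\neq\emptyset$ and $s_j=1$ for all $j\in J$. An intersection of log canonical centres is a union of log canonical centres \cite{Amb11}. Hence no component of $B_J$ lies in $\Pi'$. Outside $\Pi'$, the scheme $B_J$ is smooth of codimension $|J|$. It is therefore a reduced complete intersection. It is connected, because $N'\geq3|J|$ gives $\dim B_J\geq1$. Two of its components could meet only inside $\Pi'$, which contains no log canonical centre. So $B_J$ is irreducible of degree $\prod_{j\in J}d_j>1$, and it is not a linear subspace. This is a contradiction.
\end{proof}

Set
\[
\Delta=\Gamma+\sum_{j=1}^k\sum_{i=1}^{\ell_j}\lambda\Big(1-\frac1{d_j}\Big)\dv u_{ji},
\]
viewed as a boundary on $\Spec R$.

\begin{claim}\label{cl:quotient}
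The pair $(R,\Delta)$ is semistable of level $\lambda$. It is stable if $\delta_\Pi>1$ and $d_1,\dots,d_k\geq3$.
\end{claim}

\begin{proof}
Start from the pair of Claim~\ref{cl:base}, in which the term with $j=0$ is $\Gamma$. For each $j\geq1$, adjoin $u_{j1},\dots,u_{j,\ell_j-1}$ in turn using Lemma~\ref{lem:add}. When $u_{ji}$ is adjoined, we take $g=g_j+u_{j1}+\dots+u_{j,i-1}$ and $c=(1-\lambda)(s_j+i-1)$. The lemma applies because
\[
0<c<(1-\lambda)(t_j-1)=\lambda\Big(1-\frac1{d_j}\Big).
\]
At the end, the divisor of $g_j+\sum_{i<\ell_j}u_{ji}=-u_{j\ell_j}$ has coefficient $(1-\lambda)(t_j-1)$. So the resulting boundary is $\Delta$.
\end{proof}

\begin{lemma}\label{lem:special}
The pair $(X_0,\Gamma)$ is a K-semistable log Fano pair. If $\delta_\Pi>1$ and $d_1,\dots,d_k\geq3$, then $\Gamma=0$, the variety $X_0$ is K-polystable, and $T$ is a maximal torus of $\Aut(X_0)$.
\end{lemma}

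\begin{proof}
The graded pair $(\widetilde R,\Gamma)$ has level $(r-\theta)/(n+1)=\lambda$. Let $v\in\Val(\widetilde R)$ be $T$-invariant, and let $w\in\Val(R)$ be its restriction. For the basis of monomials $M$ in Claim~\ref{cl:normal},
\[
v\Big(\sum h_MM\Big)=\min\{w(h_M)+v(M)\}.
\]

Omit one coordinate from each block, and let $\omega$ be the wedge product of the forms $d\zeta/\zeta$ over the other block coordinates. On a block we have
\[
d\zeta_1\wedge\dots\wedge d\zeta_d=\pm\, d(\zeta_1\cdots\zeta_d)\wedge\frac{d\zeta_1}{\zeta_1}\wedge\dots\wedge\frac{d\zeta_{d-1}}{\zeta_{d-1}}.
\]
Taking residues along the equations of $X_0$ gives $\Omega_{\widetilde R}=\pm\Omega_R\wedge\omega$. As $v$ is a monomial extension of $w$ in the coordinates that appear in $\omega$, we get $A(v)=A(w)$.

By Remark~\ref{rem:additive}, the span of the monomials in one block that are not divisible by its product $u_{ji}$ contributes
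\[
\sum_{\zeta\text{ in the block}}v(\zeta)-\frac{w(u_{ji})}{d_j}=\Big(1-\frac1{d_j}\Big)w(u_{ji})
\]
to $\mu(v)$. Hence $\mu(v)=\mu(w)+\sum_{j,i}(1-1/d_j)w(u_{ji})$, and
\[
\beta_\Gamma(v)=\beta_\Delta(w)\geq0
\]
by Claim~\ref{cl:quotient}. In particular, every $T$-invariant divisor over $(X_0,\Gamma)$ has positive log discrepancy. Taking an equivariant log resolution, we see that the pair is klt. It is K-semistable by Theorem~\ref{thm:equiv}.

Under the additional assumptions, $\beta_\Gamma(v)=0$ forces $w$ to be trivial after a twist. Then $v$ is induced by a one-parameter subgroup of $T$, so $X_0$ is K-polystable by Theorem~\ref{thm:equiv}. Any one-parameter subgroup of a torus containing $T$ induces a $T$-invariant valuation with $\beta=0$, and so it lies in $T$.
\end{proof}

\begin{mainI}
A general member $X$ of $V$ is a klt Fano variety with $\delta(X)\geq\min\{1,\delta_\Pi\}$. If $\delta_\Pi\leq1$, then $\delta(X)=\delta_\Pi$.
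\end{mainI}

\begin{proof}
By Lemma~\ref{lem:special} and Theorem~\ref{thm:open}, the pair $(X,\frac{\theta}{d_0}\dv g_0)$ is klt and K-semistable. Its anti-log-canonical class is $\min\{1,\delta_\Pi\}\cdot(-K_X)$. This gives the lower bound.

Suppose that $\delta_\Pi\leq1$. Let $\bar f_j$ be the part of $f_j$ of bidegree $(e_j,m_j)$ in $(x,y)$. By \eqref{eq:tight}, $a\geq\sum e_j$ and $b\geq\sum m_j$. So there are monomials of these bidegrees in disjoint sets of variables, and the general forms $\bar f_j$ are a regular sequence. Filter the coordinate ring of $X$ by the order in $y$. The associated graded ring is $\C[x,y]/(\bar f_1,\dots,\bar f_k)$. As a bigraded vector space, $\C[x,y]$ is the tensor product of this ring with $\C[\bar f_1,\dots,\bar f_k]$. By Remark~\ref{rem:additive}, the filtration has $\mu=b-\sum m_j/d_j$.

Blow up $\Pi$ in $\PP^{N-1}$. By Bertini's theorem, the strict transforms of the $k$ hypersurfaces meet in a resolution of $X$ that is transversal to the exceptional divisor. It meets this divisor in
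\[
\{\bar f_1=\dots=\bar f_k=0\}\subset\PP^{a-1}\times\PP^{b-1}.
\]
Fewer than $a$ of the $m_j$ vanish, fewer than $b$ of the $e_j$ vanish, and $k\leq N-2$. So the product of the classes $(e_j,m_j)$ is nonzero, and this set is not empty. Let $E$ be one of its components. Adjunction gives $A_X(E)=b-\sum m_j$. Since $\ord_E$ is at least the order in $y$,
\[
S_X(E)\geq\frac{r}{n+1}\Big(b-\sum\frac{m_j}{d_j}\Big).
\]
Hence $\delta(X)\leq\delta_\Pi$.
\end{proof}

\section{K-stable members}

In this section $\delta_\Pi>1$ and $d_1,\dots,d_k\geq3$. We show that $X_0$ deforms to a K-stable member of $V$.

A character of $T$ is an integer vector indexed by the block coordinates, modulo the vectors that are constant on each block. Let $\chi_\zeta$ be the weight of a coordinate $\zeta$; it is zero when $\zeta$ is free. Call a character \emph{linear} if it equals $\chi_{\zeta'}-\chi_\zeta$ for two coordinates $\zeta,\zeta'$. These are the weights of the linear vector fields. Since each block has at least three elements, we have:
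\begin{equation}\label{eq:three}
\parbox{0.85\textwidth}{a nonzero vector that represents the trivial character has entries of the same sign on a whole block, hence at least three entries of that sign.}
\end{equation}

\begin{claim}\label{cl:aut}
The identity component of $\Aut(X_0)$ is $T$.
\end{claim}

\begin{proof}
This group acts linearly on $\PP^{N-1}$. By Lemma~\ref{lem:special} and \cite{ABHLX20}, it is reductive with maximal torus $T$. We must show that it has no roots. By \eqref{eq:three}, a root vector has one of the forms
\[
\zeta'\partial_\zeta,\qquad l(z)\,\partial_\zeta,\qquad \zeta\,\partial,
\]
where $\zeta\neq\zeta'$ are block coordinates, $l$ is a linear form, and $\partial$ is a constant vector field in the free coordinates. A vector field of one of the first two forms sends the equation containing $\zeta$ to a product of linear forms. This product is nonzero in the domain $\widetilde R$, so the vector field does not preserve $X_0$. Roots occur in opposite pairs, so a root vector of the third form would give one of the second form.
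\end{proof}

\begin{claim}\label{cl:weights}
Suppose that there are at least two blocks, or a block with at least four elements. For every nontrivial one-parameter subgroup $\xi$ of $T$, some $V_j$ contains a monomial whose weight $\chi$ is not linear and satisfies $\langle\xi,\chi\rangle<0$.
\end{claim}

\begin{proof}
By \eqref{eq:three}, the character $2\chi_\zeta$ is not linear for any block coordinate $\zeta$. For distinct block coordinates $\zeta$ and $\zeta'$, the character $\chi_\zeta+\chi_{\zeta'}$ is not linear unless both lie in one block with three elements.

Either $a'=0$ or \eqref{eq:free} is strict, so there is a free $y$-coordinate $y_*$. Let $\zeta$ be a coordinate of least $\xi$-weight $-p$. Then $p>0$ and $\zeta$ lies in a block. If $\zeta$ is a $y$-coordinate, or if some $e_j\geq2$, then $\zeta^2y_*^{d_j-2}\in V_j$ for some $j$, and this monomial has the required properties.

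Otherwise $\zeta$ is an $x$-coordinate and all $e_j\leq1$. Every block then contains at most one $x$-coordinate. So it contains at least two $y$-coordinates, and their $\xi$-weights add up to at most $p$. Thus every block contains a $y$-coordinate $\zeta'$ of $\xi$-weight at most $p/2$. Choose $\zeta'$ outside the block of $\zeta$ if there is another block. If $\zeta$ occurs in the $j$-th equation, then $\zeta\zeta'y_*^{d_j-2}\in V_j$ has the required properties.
\end{proof}

\begin{mainII}
If $\delta_\Pi>1$ and all $d_j\geq3$, a general member of $V$ is K-stable.
\end{mainII}

\begin{proof}
Suppose first that there is only one block and that it has three elements. Then $k=1$, $d_1=3$ and $t_1=N/3\leq2$. If $e_1\geq2$, the conclusion of Claim~\ref{cl:weights} still holds, by the first case of its proof. If $e_1\leq1$, the inequality $a<t_1e_1$ gives $a=1$ and $m_1=2$. The general member is then a one-nodal cubic of dimension $2$, $3$ or $4$. It is GIT stable, hence K-stable by \cite{OSS16,LX19,Liu22}. We may therefore assume that the conclusion of Claim~\ref{cl:weights} holds.

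Let $W\subset\Ext^1(\Omega_{X_0},\cO_{X_0})$ be the image of the Kodaira--Spencer map of $V$ at $X_0$. The kernel of the $T$-equivariant map
\[
\bigoplus_j\widetilde R_{d_j}\longrightarrow\Ext^1(\Omega_{X_0},\cO_{X_0})
\]
is the image of the linear vector fields, and monomials are nonzero in $\widetilde R$. So every monomial given by Claim~\ref{cl:weights} has nonzero image in $W$. Applying the claim to $\xi$ and to $\xi^{-1}$, we find that each nontrivial one-parameter subgroup of $T$ has weights of both signs on $W$.

Let $\mathfrak M$ be the K-moduli stack containing $X_0$, let $M$ be its good moduli space \cite{ABHLX20,BLX22}, and put $G=\Aut(X_0)$. The closed points of $\mathfrak M$ are the K-polystable varieties. By \cite[Theorem 4.12]{AHR20}, there are an affine $G$-scheme $U$ with a fixed point $o$ and a morphism $[U/G]\to\mathfrak M$ sending $o$ to $X_0$, which is the base change of an \'etale morphism $U/\!\!/G\to M$. In particular $T_oU=\Ext^1(\Omega_{X_0},\cO_{X_0})$. A closed orbit in $U$ with finite stabilizer represents a K-polystable variety with finite automorphism group, that is, a K-stable variety.

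For each weight of $T$ on $W$, choose a $T$-eigenfunction on $U$ of the dual weight whose differential at $o$ is nonzero on $W$. Let $V^\circ\subset V$ be the open set of K-semistable complete intersections, and put $Q=V^\circ\times_{\mathfrak M}U$. Then $Q$ is smooth over $V^\circ$. At the point $q\in Q$ given by $X_0$ and $o$, the image of $T_qQ\to T_oU$ is $W$. So none of the chosen functions vanishes identically on the irreducible component of $Q$ through $q$.

A general point of this component therefore maps to a point of $U$ at which all these functions are nonzero. No nontrivial one-parameter subgroup of $T$ has a limit at such a point. By Claim~\ref{cl:aut} and the Hilbert--Mumford criterion, its $G$-orbit is closed and its stabilizer is finite. So some member of $V$ is K-stable, and Theorem~\ref{thm:open} finishes the proof.
\end{proof}

Main Theorems (I) and (II) together prove Theorem~\ref{thm:main}.

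\section{One-nodal complete intersections}

\begin{mainIII}
For every Fano multidegree other than $(2)$ and $(2,2)$, there is a K-stable one-nodal complete intersection in $\PP^{N-1}$.
\end{mainIII}

\begin{proof}
Our assumptions give $n\geq2$. Let $\Pi$ be a point $p$ and take $(m_1,\dots,m_k)=(1,\dots,1,2)$. A general member of $V$ has a node at $p$ and is smooth elsewhere. If all $d_j\geq3$, it is K-stable by Remark~\ref{rem:point} and Main Theorem (II).

Assume now that $d_k=2$, so that $k\geq2$. Let $Y\subset\PP^{N-2}$ be a general complete intersection of degrees $d_1,\dots,d_{k-1}$ through a point $p$. It is smooth of dimension $n$ and index $r+1$. It is not a quadric, so it is K-stable by \cite[Theorem 1.3]{CDD26}. Let $B\subset Y$ be cut out by a general quadratic form $f$ that is singular at $p$. Then $B$ is one-nodal. Put
\[
\kappa=1-\frac{r-1}{2n}>\frac12.
\]

If $r=1$, then $(Y,\kappa B)=(Y,B)$ is a log canonical Calabi--Yau pair. If $r\geq2$, then $n\geq3$, and $B$ is K-semistable by Remark~\ref{rem:point} and Main Theorem (I). Its coordinate ring has level $(r-1)/n$. Adjoining a variable $u$ of degree $2$ and the equation $f=tu$ degenerates $(Y,\kappa B)$ to the pair of Lemma~\ref{lem:cone} over this ring. So $(Y,\kappa B)$ is K-semistable. In both cases, since $\beta$ is affine in the boundary and $Y$ is K-stable, the pair $(Y,\frac12B)$ is K-stable.

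The double cover $X=\{z^2=f\}$ of $Y$ is a one-nodal complete intersection of the required multidegree. K-polystability is preserved by crepant finite Galois covers \cite{LZhu22,Zhu21}, so $X$ is K-polystable. It remains to show that $X$ has no nonzero vector fields. Those that are invariant under the covering involution descend to $Y$, so they vanish. An anti-invariant one has the form $l\,\partial_z+z\,\partial$, where $l$ is a linear form and $\partial$ is a constant vector field in the coordinates of $\PP^{N-2}$. Applying it to the equations of $Y$ shows that $\partial$ preserves the ideal of $Y$. As $Y$ is not a cone, $\partial=0$. Applying it to $z^2-f$ then gives $l=0$. Hence $X$ is K-stable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:node}]
The tuples of forms that vanish at a given point and have Jacobian of rank less than $k$ there form an irreducible variety. So the locus of singular complete intersections is irreducible. The one-nodal ones form an open subset of it, which has codimension one in the space of all tuples. By Main Theorem (III) and Theorem~\ref{thm:open}, a general one is K-stable. Its small deformations are complete intersections and its automorphism group is finite, so these varieties form a divisor in the K-moduli component.
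\end{proof}

\begin{remark}\label{rem:22}
The two excluded multidegrees are exceptions. A nodal quadric of dimension $n\geq2$ has $\delta=1-1/n^2$ by Theorem~\ref{thm:main}. A general one-nodal intersection of two quadrics can be written as $\{x_1y_1+q(y)=q'(y)=0\}$, and it is K-semistable by Remark~\ref{rem:point}. It degenerates isotrivially to the variety obtained by setting $y_1=0$ in $q$ and $q'$. The symmetry $x_1\leftrightarrow y_1$ of the limit shows that this degeneration has Futaki invariant zero, so the variety is not K-stable.
\end{remark}

\begin{thebibliography}{ABHLX20}

\bibitem[ABHLX20]{ABHLX20} J.~Alper, H.~Blum, D.~Halpern-Leistner, C.~Xu, \emph{Reductivity of the automorphism group of K-polystable Fano varieties}, Invent. Math. 222 (2020).

\bibitem[AHR20]{AHR20} J.~Alper, J.~Hall, D.~Rydh, \emph{A Luna \'etale slice theorem for algebraic stacks}, Ann. of Math. 191 (2020).

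\bibitem[Amb11]{Amb11} F.~Ambro, \emph{Basic properties of log canonical centers}, in Classification of algebraic varieties, EMS, 2011.

\bibitem[BJ20]{BJ20} H.~Blum, M.~Jonsson, \emph{Thresholds, valuations, and K-stability}, Adv. Math. 365 (2020).

\bibitem[BL22]{BL22} H.~Blum, Y.~Liu, \emph{Openness of uniform K-stability in families of $\Q$-Fano varieties}, Ann. Sci. \'Ec. Norm. Sup\'er. 55 (2022).

\bibitem[BLX22]{BLX22} H.~Blum, Y.~Liu, C.~Xu, \emph{Openness of K-semistability for Fano varieties}, Duke Math. J. 171 (2022).

\bibitem[BX19]{BX19} H.~Blum, C.~Xu, \emph{Uniqueness of K-polystable degenerations of Fano varieties}, Ann. of Math. 190 (2019).

\bibitem[CDD26]{CDD26} L.~Campo, K.~DeVleming, T.~Duarte Guerreiro, \emph{K-stability of complete intersections}, arXiv:2608.09293.

\bibitem[dF21]{dF21} T.~de Fernex, \emph{Birational rigidity and K-stability of Fano hypersurfaces with ordinary double points}, arXiv:2111.09911.

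\bibitem[Fuj19]{Fuj19} K.~Fujita, \emph{A valuative criterion for uniform K-stability of $\Q$-Fano varieties}, J. Reine Angew. Math. 751 (2019).

\bibitem[Kim26]{Kim26} H.~Kim, \emph{Hodge theory and K-stability of some very symmetric hypersurfaces}, arXiv:2604.27229.

\bibitem[Li17]{Li17} C.~Li, \emph{K-semistability is equivariant volume minimization}, Duke Math. J. 166 (2017).

\bibitem[LL19]{LL19} C.~Li, Y.~Liu, \emph{K\"ahler--Einstein metrics and volume minimization}, Adv. Math. 341 (2019).

\bibitem[LWX21]{LWX21} C.~Li, X.~Wang, C.~Xu, \emph{Algebraicity of the metric tangent cones and equivariant K-stability}, J. Amer. Math. Soc. 34 (2021).

\bibitem[Liu22]{Liu22} Y.~Liu, \emph{K-stability of cubic fourfolds}, J. Reine Angew. Math. 786 (2022).

\bibitem[LX19]{LX19} Y.~Liu, C.~Xu, \emph{K-stability of cubic threefolds}, Duke Math. J. 168 (2019).

\bibitem[LXZ22]{LXZ22} Y.~Liu, C.~Xu, Z.~Zhuang, \emph{Finite generation for valuations computing stability thresholds and applications to K-stability}, Ann. of Math. 196 (2022).

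\bibitem[LZhu22]{LZhu22} Y.~Liu, Z.~Zhu, \emph{Equivariant K-stability under finite group action}, Internat. J. Math. 33 (2022).

\bibitem[LZ21]{LZ21} Y.~Liu, Z.~Zhuang, \emph{Birational superrigidity and K-stability of singular Fano complete intersections}, Int. Math. Res. Not. (2021).

\bibitem[LZ22]{LZ22} Y.~Liu, Z.~Zhuang, \emph{On the sharpness of Tian's criterion for K-stability}, Nagoya Math. J. 245 (2022).

\bibitem[OSS16]{OSS16} Y.~Odaka, C.~Spotti, S.~Sun, \emph{Compact moduli spaces of del Pezzo surfaces and K\"ahler--Einstein metrics}, J. Differential Geom. 102 (2016).

\bibitem[Oka17]{Oka17} T.~Okada, \emph{Stable rationality of index one Fano hypersurfaces containing a linear space}, arXiv:1709.07757.

\bibitem[OAI26]{OAI26} OpenAI, \emph{The ordinary-double-point gap in every dimension}, preprint, 2026, \texttt{github.com/openai/math}.

\bibitem[SS17]{SS17} C.~Spotti, S.~Sun, \emph{Explicit Gromov--Hausdorff compactifications of moduli spaces of K\"ahler--Einstein Fano manifolds}, Pure Appl. Math. Q. 13 (2017).

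\bibitem[S\"us13]{Sus13} H.~S\"u\ss, \emph{K\"ahler--Einstein metrics on symmetric Fano $T$-varieties}, Adv. Math. 246 (2013).

\bibitem[Xu25]{Xu25} C.~Xu, \emph{K-stability of Fano varieties}, Cambridge University Press, 2025.

\bibitem[XZ26]{XZ26} C.~Xu, Z.~Zhuang, \emph{Open problems in K-stability of Fano varieties}, arXiv:2601.15576.

\bibitem[Zhu21]{Zhu21} Z.~Zhuang, \emph{Equivariant K-stability and optimal destabilization}, Invent. Math. 226 (2021).

\end{thebibliography}

\end{document}
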